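# Temam's penalized Navier–Stokes system at large times: sharp profiles and the breakdown time $\varepsilon^{-2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolese showed that Temam's non-solenoidal approximation of the Navier–Stokes equations creates a momentum $\lambda_\varepsilon$ that governs its large-time behaviour. We prove the corresponding asymptotic profile for large weak solutions in every dimension. For localized data in dimensions $2,3,4$, we find the next term and the sharp convergence rate, with bounds uniform in $\varepsilon$. We show that $\lambda_\varepsilon=O(\varepsilon)$, and in dimensions $2$ and $3$ we compute the limit of $\lambda_\varepsilon/\varepsilon$. The resulting joint expansion in $\varepsilon$ and $t$ shows that the approximation holds for $t\ll\varepsilon^{-2}$ and, for generic regular flows, fails at $t\sim\varepsilon^{-2}$.

## 1. Introduction

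For $n\ge2$ and $\varepsilon>0$, consider Temam's system on $\mathbb R^n$:
$$\partial_tu-\Delta u-\tfrac1\varepsilon\nabla\operatorname{div}u+N(u)=0,\qquad N(u)=u\cdot\nabla u+\tfrac12u\operatorname{div}u,\qquad u(0)=u_0.\tag{1.1}$$
Let $E(t)$ be the heat kernel, $\mathbb P$ the Leray projector and $\mathbb Q=I-\mathbb P$. Repeated indices are summed. Put
$$\kappa=1+\tfrac1\varepsilon,\qquad \gamma_q=\tfrac n2\big(1-\tfrac1q\big),\qquad \sigma=\tfrac{n-1}2,\qquad \langle t\rangle=1+t.$$
Let $M_\varepsilon(t)$ be the matrix kernel of the linear semigroup $e^{t\Delta}\mathbb P+e^{\kappa t\Delta}\mathbb Q$. Let $K(t)$ be the Oseen kernel, that is, the kernel of $e^{t\Delta}\mathbb P$.

### 1.1 Previous results

Existence of weak solutions and their convergence as $\varepsilon\to0$ are due to Temam [13] and Rusin [10]. Niche and Schonbek [8] studied the decay of the energy.

The best large-time result that I know for (1.1) is Brandolese's [2, Theorem 3.1]. It assumes that $u_0\in L^1\cap L^2$ is divergence-free. It covers weak solutions with the strong energy inequality for $n\le4$, and small strong solutions for all $n$. It shows that $\lambda_\varepsilon=\lim_{t\to\infty}\int u(t)$ exists and determines a profile in $L^q$, $1\le q\le\infty$. The error is $o(t^{-\gamma_q})$ at fixed $\varepsilon$. The paper also gives a small three-dimensional example with $\lambda_\varepsilon\ne0$.

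The profile is printed in [2] as $-E(t)\lambda_\varepsilon$, but it should be $M_\varepsilon(t)\lambda_\varepsilon$. Up to the sign, this is what the proof there gives before $M_\varepsilon$ is replaced by $E$. That replacement is not valid, because $\operatorname{div}(M_\varepsilon(t)\lambda)=\lambda\cdot\nabla E(\kappa t)$. The two-sided decay bounds of [2] are unaffected.

Recently Adeyemo, Majdoub and Pal [1] studied (1.1) on $\mathbb R^3$ with an added biharmonic viscosity. They obtain $L^2$ decay uniformly in $\varepsilon$, and a first-order $L^2$ profile without a rate. For divergence-free data they bound both the momentum and the $L^\infty_tL^2_x$ approximation error by $C\sqrt\varepsilon$.

Localized Navier–Stokes flows decay at least like $t^{-\gamma_q-1/2}$ [4, 14]. So the approximation eventually fails when $\lambda_\varepsilon\neq0$. The results above do not determine when it fails.

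### 1.2 Solutions

Write
$$d=\operatorname{div}u,\qquad p=-d/\varepsilon,\qquad D=|\nabla u|^2+d^2/\varepsilon,\qquad \mathcal D=\int D\,dx.$$
Note that $\kappa d^2\le nD$.

A *weak solution* is a field $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$ that is weakly continuous in $L^2$ and solves (1.1) in distributions. We use three standard subclasses.

* It is *turbulent* if
$$\|u(t)\|_2^2+2\int_s^t\mathcal D\le\|u(s)\|_2^2\quad\text{for all }t\ge s\tag{1.2}$$
holds for $s=0$ and for almost every $s>0$. Times $s$ for which (1.2) holds are called *good*.
* It is *suitable* if it is turbulent, belongs to $L^3_{\rm loc}$, and satisfies, in distributions,
$$\partial_t|u|^2+2D\le\Delta|u|^2-\operatorname{div}\big((|u|^2+2p)u\big).\tag{1.3}$$
* It is a *Leray solution* if it is a limit, weakly in $L^2$ at each time, of solutions of the mollified system. In that system $N(u)$ is replaced by $\bar u\cdot\nabla u+\frac12u\operatorname{div}\bar u$, where $\bar u$ is a spatial mollification of $u$ at a scale tending to zero.

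The mollified system satisfies the energy equality. The usual compactness argument therefore gives Leray solutions for every $n$ and every $u_0\in L^2$.

Throughout, $\eta=\eta(n)>0$ is the constant of Lemma 4.1. It does not depend on $\varepsilon$.

### 1.3 New results

**Theorem 1 (all dimensions, large data).** Let $n\ge2$ and $u_0\in L^1\cap L^2$, not necessarily divergence-free. Let $u$ be a turbulent or a Leray solution. Then
$$\lambda_\varepsilon:=\lim_{t\to\infty}\int u(t)\,dx=\int u_0\,dx+\frac12\int_0^\infty\!\!\int u\operatorname{div}u\,dx\,dt$$
exists, and for $1\le q\le2$,
$$\lim_{t\to\infty}t^{\gamma_q}\|u(t)-M_\varepsilon(t)\lambda_\varepsilon\|_q=0.\tag{1.4}$$
For turbulent solutions the following also hold.

(a) If $\|u(t_0)\|_n\le\eta$ at some good time $t_0$, then (1.4) holds for $1\le q\le\infty$. This condition is automatic if $n\le4$, or if $u(t)$ stays bounded in some $L^r$, $r>n$, for large $t$.

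(b) Suppose that $\operatorname{div}u_0=0$, and that either $n\le4$ or $\|u_0\|_n\le\eta$. Then $|\lambda_\varepsilon|\le C\varepsilon$, where $C$ depends only on $n$, $\|u_0\|_1$ and $\|u_0\|_2$.

Part (a) covers all the cases treated in [2]. The next two theorems use the following hypothesis.

**(H)** The datum is divergence-free, with $(1+|x|)u_0\in L^1$ and $(1+|x|)^{1/2}u_0\in L^2$. Moreover, one of the following holds:

* (i) $n\le4$ and $u$ is any suitable or Leray solution;
* (ii) $n\ge4$, $\|u_0\|_n\le\eta$ and $u$ is the global strong solution.

Set $\omega(t)=1$ if $n\ge3$, and $\omega(t)=\log(2+t)$ if $n=2$.

**Theorem 2 (sharp rate and second term).** Assume (H) and let $1\le q\le\infty$.

(a) There are $C$ and $T$, depending only on $n$ and the weighted norms of $u_0$, such that for all $\varepsilon>0$ and $t\ge T$,
$$\|u(t)-M_\varepsilon(t)\lambda_\varepsilon\|_q\le C\big(1+\kappa^{-1/2}\omega(t)\big)\,t^{-\gamma_q-1/2}.$$

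(b) If $n\ge3$, then at fixed $\varepsilon$, in $L^q$,
$$u(t)=M_\varepsilon(t)\lambda_\varepsilon-\partial_jM_\varepsilon(t)A_j+o(t^{-\gamma_q-1/2}),$$
where
$$A_j=\int y_ju_0\,dy+\int_0^\infty\!\!\int\big(u_ju+\tfrac12y_ju\operatorname{div}u\big)\,dy\,ds.$$
For every $u_0\ne0$, the second term is nonzero for all sufficiently small $\varepsilon$.

(c) If $n=2$, then at fixed $\varepsilon$, in $L^q$,
$$u(t)=M_\varepsilon(t)\lambda_\varepsilon-(\log t)\,\partial_jM_\varepsilon(t)B_j+O(t^{-\gamma_q-1/2}),$$
where $B_j=\int\big(W_jW+\frac12y_jW\operatorname{div}W\big)dy$ and $W=M_\varepsilon(1)\lambda_\varepsilon$. The second term is nonzero whenever $\lambda_\varepsilon\ne0$.

**Theorem 3 (joint expansion and breakdown time).** Fix $u_0$, and let $u^\varepsilon$ be solutions satisfying (H). Every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon\to v$ in $L^2((0,S)\times\mathbb R^n)$ for all $S$. The limit $v$ is a Leray–Hopf solution of the Navier–Stokes equations. Along any such subsequence the following hold.

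(a) There are numbers $\delta_\varepsilon\to0$ such that for all $t\ge T$ and $1\le q\le\infty$,
$$\|u^\varepsilon(t)-v(t)-M_\varepsilon(t)\lambda_\varepsilon\|_q\le\big(\delta_\varepsilon+C\sqrt\varepsilon\,\omega(t)\big)\,t^{-\gamma_q-1/2}.$$

(b) Suppose that $n\le3$ or that (H)(ii) holds. Let $P=\mathcal R_i\mathcal R_j(v_iv_j)$ be the pressure of $v$, where the $\mathcal R_j$ are the Riesz transforms. Then
$$\frac{\lambda_\varepsilon}\varepsilon\longrightarrow\Lambda:=-\frac12\int_0^\infty\!\!\int Pv\,dx\,dt.\tag{1.5}$$
Moreover, for $1<q\le\infty$,
$$\sup_{t\ge T}\ \frac{t^{\gamma_q}\,\|u^\varepsilon(t)-v(t)-\varepsilon K(t)\Lambda\|_q}{\varepsilon+t^{-1/2}}\longrightarrow0.\tag{1.6}$$

(c) In the setting of (b), suppose $\Lambda\ne0$. If $t_\varepsilon\ge T$ and $\varepsilon^2t_\varepsilon\to\tau\in[0,\infty]$, then
$$t_\varepsilon^{\gamma_q+1/2}\,\|u^\varepsilon(t_\varepsilon)-v(t_\varepsilon)\|_q\longrightarrow\sqrt\tau\,\|K(1)\Lambda\|_q.\tag{1.7}$$
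If also $\liminf_{t\to\infty}t^{\gamma_q+1/2}\|v(t)\|_q>0$, then, uniformly for small $\varepsilon$ and large $t$,
$$\|u^\varepsilon(t)\|_q\asymp t^{-\gamma_q}\big(\varepsilon+t^{-1/2}\big).\tag{1.8}$$

Thus the error, measured against the Navier–Stokes decay rate, tends to zero if and only if $t=o(\varepsilon^{-2})$. The lower bound assumed on $v$ in (1.8) is the usual non-degenerate behaviour characterized in [7].

Finally, the condition $\Lambda\ne0$ is generic. For $n=2,3$, let $X$ be the space of divergence-free fields in $L^1\cap H^1$. Let $\mathcal G\subset X$ be the set of data whose Navier–Stokes solution is globally strong. Classically, $\mathcal G=X$ for $n=2$. For $n=3$, the set $\mathcal G$ is open and contains the small data [9]. For data in $\mathcal G$, weak–strong uniqueness makes subsequences unnecessary in Theorem 3.

**Theorem 4.** The set $\{u_0\in\mathcal G:\Lambda\ne0\}$ is open and dense in $\mathcal G$. Smooth compactly supported fields are dense in this set.

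I do not prove (1.4) for $q>2$ for arbitrary weak solutions when $n\ge5$. I also do not prove (1.5) for large data when $n=4$.

The main new estimates are two decay bounds that are uniform in $\varepsilon$: one for the pressure flux (Proposition 5.1) and one for a weighted energy (Proposition 6.2). The classical tools are Schonbek's Fourier splitting [11, 14], Kato's iteration [5], pressure bounds by maximal regularity in the spirit of [12], and the weight $|x|$ from [3]. The expansion of Duhamel integrals follows [2, 4]. Logarithmic second terms are known for scalar convection–diffusion equations [15].

**Conventions.** Unless stated otherwise, constants are independent of $\varepsilon$ and of the choice of solution. They depend only on $n$ and on bounds for the norms of $u_0$ assumed finite. Integrals over long time intervals are estimated by summing over dyadic intervals.

## 2. Linear estimates

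Write $M=M_\varepsilon$ and $\ell=1+\log\kappa$, so that $\ell\kappa^{-1/2}\le C$. Comparing symbols gives
$$M(t)=E(t)I+\int_t^{\kappa t}\nabla^2E(s)\,ds,\qquad K(t)=E(t)I+\int_t^\infty\nabla^2E(s)\,ds.$$
The heat kernel bounds now give, for $1\le q\le\infty$, $i\in\{0,1\}$ and $i+k\ge1$,
$$\|M(t)\|_q\le C\ell\,t^{-\gamma_q},\qquad\|\partial_t^i\nabla^kM(t)\|_q\le C_k\,t^{-\gamma_q-i-k/2}.\tag{2.1}$$
For $q>1$, the factor $C\ell$ can be replaced by $C_q$. The bounds without $\ell$ also hold for $K$. In the same way,
$$\|\nabla^k(M-K)(t)\|_q\le C_{k,q}(\kappa t)^{-\gamma_q-k/2}\quad\text{if }\gamma_q+k>0,\tag{2.2}$$
$$\||x|^{1/2}M(t)\|_1\le C(\kappa t)^{1/4},\qquad\||x|^{1/2}\nabla M(t)\|_1\le Ct^{-1/4}.\tag{2.3}$$
For $k\ge1$ the constant in (2.2) is uniform in $q$. Convolution with $M(t)$ is also uniformly bounded on $L^a$ for $1<a<\infty$, because $\mathbb P$ and $\mathbb Q$ are bounded there.

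Set $g=\frac12ud$, so that $N=N(u)=\partial_j(u_ju)-g$. Every weak solution has $N\in L^2_tL^1_x$, and so satisfies Duhamel's formula
$$u(t)=M(t)*u_0-\int_0^t\partial_jM(t-s)*(u_ju)\,ds+\int_0^tM(t-s)*g\,ds.\tag{2.4}$$
If $\operatorname{div}u_0=0$, then $M(t)*u_0=e^{t\Delta}u_0$. If in addition $u_0\in L^1$, then $\int u_0=0$.

Define
$$\Phi f(t)=\int_0^{t/2}M(t-s)*f(s)\,ds,\qquad J(t)=\int_{t/2}^tM(t-s)*N(s)\,ds.$$
Then (2.4) reads
$$u=M*u_0-\Phi N-J=M*u_0-\partial_j\Phi(u_ju)+\Phi g-J.\tag{2.5}$$
By (2.1),
$$\|\nabla\Phi f(t)\|_q\le Ct^{-\gamma_q-1/2}\int_0^{t/2}\|f\|_1\,ds.\tag{2.6}$$

**Lemma 2.1.** Let $f\in L^1(\mathbb R^n\times(0,\infty))$ and $1\le q\le\infty$. Then
$$t^{\gamma_q}\Big\|\Phi f(t)-M(t)\!\iint\! f\Big\|_q\le C\int_0^{t/2}\!\!\int\min\Big(\ell,\frac{|y|}{\sqrt t}+\frac st\Big)|f|\,dy\,ds+C\ell\int_{t/2}^\infty\|f\|_1\,ds.\tag{2.7}$$
At fixed $\varepsilon$, the right side tends to zero, and the following expansions hold in $L^q$.

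(a) $\partial_j\Phi f=\partial_jM\iint f+o(t^{-\gamma_q-1/2})$. This also holds with $K$ in place of $M$.

(b) If $|y|f\in L^1$ and $\int_t^\infty\|f\|_1=O(1/t)$, then
$$\Phi f=M\iint f-\partial_jM\iint y_jf+o(t^{-\gamma_q-1/2}).$$

The same statements hold for $M(t)*u_0$, which corresponds to $f=u_0\otimes\delta_{s=0}$.

*Proof.* For $s\le t/2$, (2.1) gives
$$\|M(\cdot-y,t-s)-M(\cdot,t)\|_q\le Ct^{-\gamma_q}\min\big(\ell,|y|t^{-1/2}+s/t\big).$$
This proves (2.7), and its right side tends to zero by dominated convergence. The same argument applied to $\partial_jM$ or $\partial_jK$ proves (a).

For (b), Taylor's formula gives
$$\|M(\cdot-y,t-s)-M(\cdot,t)+y_j\partial_jM(\cdot,t)\|_q\le Ct^{-\gamma_q}\Big(\frac{|y|}{\sqrt t}\min\Big(1,\frac{|y|}{\sqrt t}\Big)+\frac st\Big).$$
Conclude by dominated convergence and the bound $\int_0^ts\|f\|_1\,ds=O(\log t)$. ∎

## 3. Energy decay in every dimension

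**Proposition 3.1.** Let $u$ be as in Theorem 1. Then $\|\hat u(t)\|_\infty\le C$, and
$$\|u(t)\|_2^2+\int_t^\infty\mathcal D\le C\langle t\rangle^{-n/2},\tag{3.1}$$
$$\int_t^\infty\big(\|u\|_2\|\nabla u\|_2+\kappa^{1/2}\|g\|_1\big)\,ds\le C\langle t\rangle^{-\sigma}.\tag{3.2}$$
Moreover, for $R,t\ge1$,
$$t^{n/2}\int_{|\xi|>R/\sqrt t}|\hat u(\xi,t)|^2\,d\xi\le CR^{-2}+CR^nt^{-\sigma}.\tag{3.3}$$

*Proof.* First let $u$ be turbulent. Put $m=n+2$ and $\phi(s)=\langle s\rangle^m$. Multiply (1.2) by $\phi'(s)$, integrate over $(0,t)$, and add (1.2) with $s=0$. This gives
$$\phi(t)\|u(t)\|_2^2+2\int_0^t\phi\,\mathcal D\le\|u_0\|_2^2+\int_0^t\phi'\|u\|_2^2.$$
Let $\beta(s)$ be the supremum of $|\hat u(\xi,s)|$ over $|\xi|^2\le m/\langle s\rangle$. In the last integral, the frequencies outside this ball contribute at most $\int\phi\mathcal D$. Hence
$$\langle t\rangle^m\|u(t)\|_2^2+\int_0^t\langle s\rangle^m\mathcal D\,ds\le\|u_0\|_2^2+C\int_0^t\langle s\rangle^{m-1-n/2}\beta(s)^2\,ds.\tag{3.4}$$

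Let $Y(t)=1+\int_0^t\|u\|_2\|\nabla u\|_2$. Since $\widehat M$ has operator norm at most $1$, Duhamel's formula gives $|\hat u(\xi,t)|\le CY(t)$. Thus (3.4) yields
$$\|u(t)\|_2^2+\int_{t/2}^t\mathcal D\le CY(t)^2\langle t\rangle^{-n/2}.\tag{3.5}$$
In particular $Y'\le CY\langle t\rangle^{-1/2}\|\nabla u\|_2$. By Gronwall's lemma and Cauchy–Schwarz,
$$Y(t)\le\exp\big(C\sqrt{\log\langle t\rangle}\big)\le C\langle t\rangle^{1/8}.$$
Using (3.5) again, for $t\ge1$,
$$Y(t)-Y(t/2)\le CY(t)^2t^{-\sigma}\le Ct^{-1/4}.$$
So $Y$ is bounded. This gives the bound on $\hat u$ and (3.1). Estimate (3.2) follows from (3.1) by Cauchy–Schwarz.

For (3.3), split $u=u^{\rm lo}+u^{\rm hi}$ by a sharp frequency cutoff at $\rho=R/\sqrt t$. The low part satisfies an energy equality with source $-2\int N\cdot u^{\rm lo}$, and $\|u^{\rm lo}\|_\infty\le C\rho^n$. Subtract this equality from (1.2). For good $s\in(t/2,t)$ we get
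$$\|u^{\rm hi}(t)\|_2^2\le\|u^{\rm hi}(s)\|_2^2+C\rho^n\int_s^t\|N\|_1\le\rho^{-2}\mathcal D(s)+C\rho^nt^{-\sigma}.$$
Averaging in $s$ proves (3.3).

The argument used only (1.2) and the bound $\|N\|_1\le C\|u\|_2\|\nabla u\|_2$. It therefore applies uniformly to the mollified systems. The bound on $\hat u$, (3.1) and (3.3) pass to weak limits, and (3.2) follows from (3.1). This covers Leray solutions. ∎

## 4. Eventual regularity and the first profile

**Lemma 4.1.** There is $\eta=\eta(n)>0$ with the following property. Let $u$ be turbulent, and let $t_0$ be a good time with $\|u(t_0)\|_n\le\eta$. Then $u$ is a strong solution for $t>t_0$, every $t\ge t_0$ is good, and
$$\|u(t)\|_n+(t-t_0)^{1/2}\big(\|u(t)\|_\infty+\|\nabla u(t)\|_n\big)\le C(n)\|u(t_0)\|_n.\tag{4.1}$$

*Proof.* We follow Kato's argument, checking that the constants are independent of $\varepsilon$. Take $t_0=0$ and use the norm
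$$|||z|||=\sup_{t>0}\big(t^{1/4}\|z\|_{2n}+t^{1/2}\|\nabla z\|_n\big).$$
The linear flow has norm at most $C\|u(0)\|_n$. Also $\|N(z(s))\|_{2n/3}\le Cs^{-3/4}|||z|||^2$, and the corresponding bilinear bound holds.

By Section 2, $M(t)$ maps $L^{2n/3}$ into $L^n$, $L^{2n}$ and $L^\infty$ with norms at most $Ct^{-1/4}$, $Ct^{-1/2}$ and $Ct^{-3/4}$, respectively. Likewise $\nabla M(t)$ maps $L^{2n/3}$ into $L^n$ with norm at most $Ct^{-3/4}$. For small $\eta$, Picard iteration therefore gives a global mild solution $z$ that satisfies (4.1). Moreover $t^{1/4}\|z(t)\|_{2n}\to0$ as $t\to0$, since every iterate has this property.

Next, apply the bound $\|N(z)\|_{2n/(n+1)}\le C\|z\|_{2n}\|\nabla z\|_2$ to the iterates. It gives
$$\|z(t)\|_2+t^{1/2}\|\nabla z(t)\|_2\le C\|u(0)\|_2,$$
and $z(t)\to u(0)$ in $L^2$ as $t\to0$. Hence $N(z)$ is locally bounded in $L^2$ for $t>0$. So $z$ is a strong solution and satisfies the global and local energy equalities.

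It remains to show that $w=u-z$ vanishes. The form
$$\mathcal T(f_1,f_2,f_3)=\int\big(f_1\cdot\nabla f_2+\tfrac12f_2\operatorname{div}f_1\big)\cdot f_3$$
is antisymmetric in $f_2,f_3$. Test each equation with the other solution. This is justified by mollification, since $z\in L^\infty_tL^n_x$ when $n\ge3$, and $u,z\in L^4_{t,x}$ when $n=2$. Together with the energy inequalities, this gives
$$\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\le2\int_0^t\mathcal T(w,w,z)\le C\int_0^t\!\!\int|z||w||\nabla w|.$$
For $n\ge3$, the inner integral is at most $C\eta\|\nabla w\|_2^2$, which can be absorbed. For $n=2$, it is at most $C\|z\|_4\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}$, and Gronwall's lemma applies. Thus $w=0$. ∎

If $n\le4$, then (3.1) and $H^1\subset L^n$ provide such a time $t_0\le C$. If $u(t)$ stays bounded in $L^r$ for some $r>n$, interpolation with (3.1) also provides one.

**Lemma 4.2.** Let $h(t)$ be either $1$ or $\kappa^{-1}+\langle t\rangle^{-1/2}$. Suppose that a weak solution satisfies
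$$\|u(t)\|_2^2+\int_t^\infty\mathcal D\le C\langle t\rangle^{-n/2}h(t)^2.\tag{4.2}$$
Then $\|J(t)\|_1\le Ct^{-\sigma}h(t)^2$ for $t\ge1$.

If Lemma 4.1 also applies, then for $t\ge T$ and $1\le q\le\infty$,
$$\|u(t)\|_n\le Ct^{-\sigma}h(t),\qquad\|J(t)\|_q\le Ct^{-\gamma_q-\sigma}h(t)^2,\qquad\|\nabla J(t)\|_{2n}\le C.\tag{4.3}$$
Here $C$ and $T$ depend also on an upper bound for $t_0$. In particular, they are uniform if $n\le4$ or $\|u_0\|_n\le\eta$.

*Proof.* By (2.1) and (4.2),
$$\|J(t)\|_1\le C\int_{t/2}^t\big((t-s)^{-1/2}\|u\|_2^2+\ell\|u\|_2\|d\|_2\big)ds\le C(1+\ell\kappa^{-1/2})\,t^{-\sigma}h^2.$$

Under Lemma 4.1, $\|u(t)\|_\infty\le C$ for $t\ge t_0+1$. Therefore
$$\|u(t)\|_n\le\|u(t)\|_2^{2/n}\|u(t)\|_\infty^{1-2/n}\le\eta\quad\text{for }t\ge T_1,$$
with $T_1$ under control. For $t\ge2T_1$, apply (4.1) from time $t/2$ and use the same interpolation. The function $\alpha(t)=t^\sigma\|u(t)\|_n/h(t)$ then satisfies
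$$\alpha(t)\le C\alpha(t/2)^{1-2/n}.$$
It is bounded on $[T_1,2T_1]$, hence on $[T_1,\infty)$. This is the first bound in (4.3).

Applying (4.1) from time $s/2$ now gives
$$\|N(s)\|_n\le C\|u\|_\infty\|\nabla u\|_n\le Cs^{-n}h(s)^2.$$
Consequently
$$\|J\|_\infty\le C\int_{t/2}^t(t-s)^{-1/2}\|N\|_n\,ds\le Ct^{-n/2-\sigma}h^2,$$
$$\|\nabla J\|_{2n}\le C\int_{t/2}^t(t-s)^{-3/4}\|N\|_n\,ds\le C.$$
Interpolation with the $L^1$ bound finishes the proof. ∎

**Proof of Theorem 1, except (b).** By (3.2), $N\in L^1(\mathbb R^n\times(0,\infty))$. Duhamel's formula gives $u(t)\in L^1$ and $\int u(t)=\int u_0+\int_0^t\!\int g$. Hence $\lambda_\varepsilon$ exists and equals $\int u_0-\iint N$.

By (2.5) and Lemma 2.1,
$$\|u(t)-M(t)\lambda_\varepsilon+J(t)\|_q=o(t^{-\gamma_q}).$$
Lemma 4.2 with $h=1$ now proves (1.4) for $q=1$, and it proves part (a).

Put $w=u-M\lambda_\varepsilon$. By (3.3),
$$t^{n/2}\|w(t)\|_2^2\le CR^n\|w(t)\|_1^2+CR^{-2}+CR^nt^{-\sigma}+C\int_{|\xi|>R}e^{-2|\xi|^2}d\xi.$$
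Let $t\to\infty$ and then $R\to\infty$. This proves (1.4) for $q=2$. Interpolation gives the range $1<q<2$. ∎

## 5. The pressure flux

The energy inequality gives only $g=O(\sqrt\varepsilon)$ in $L^1_{t,x}$. We now gain a full power of $\varepsilon$.

**Proposition 5.1.** Let $u$ be turbulent, with divergence-free $u_0\in L^1\cap L^2$. Suppose that $n\le4$ or $\|u_0\|_n\le\eta$. Then
$$\int_t^\infty\!\!\int\big(|u|^3+\kappa|d||u|\big)\,dx\,ds\le C\langle t\rangle^{-\sigma}.\tag{5.1}$$

Since $\lambda_\varepsilon=\frac12\iint ud$ and $\kappa^{-1}\le\varepsilon$, this proves Theorem 1(b).

*Proof.* Let $I=(t,4t)$ with $t\ge1$, or let $I=(0,4)$ and $t=1$.

*The cubic term.* If $n\le4$, use $\|u\|_3^3\le C\|u\|_2^{3-n/2}\|\nabla u\|_2^{n/2}$. In the small-data case with $n\ge4$, use $\|u\|_3^3\le C\|u\|_n\|u\|_2\|\nabla u\|_2$. In that case $\|u(s)\|_n\le C\langle s\rangle^{-\sigma}$ by (4.1) and (4.3). In both cases, (3.1) gives
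$$\int_I\|u\|_3^3\le Ct^{1-n}.\tag{5.2}$$

*Mixed norms.* From (2.4), (3.1) and (3.2),
$$\|u(s)\|_1\le C+C\int_0^s(s-\tau)^{-1/2}\langle\tau\rangle^{-1}d\tau+C\ell\kappa^{-1/2}\le C.$$
Hence $\|u(s)\|_b\le C\langle s\rangle^{-\gamma_b}$ for $1\le b\le2$. Choose exponents as follows.

| Case | $r$ | $a$ | $b$ |
|---|---|---|---|
| $n=2$ | $3/2$ | $6/5$ | $3/2$ |
| $n=3$ | $4/3$ | $6/5$ | $2$ |
| $n=4$ | $3/2$ | $12/11$ | $3$ |
| $n\ge4$, small data | $2$ | $2n/(n+2)$ | $2$ |

In each row, $1/b'=1/a-1/n$. In the first three rows, the Hölder and Gagliardo–Nirenberg inequalities give
$$\|N\|_a\le C\|u\|_2^{2-2/r}\|\nabla u\|_2^{2/r}.$$
In the last row, $\|N\|_a\le C\|u\|_n\|\nabla u\|_2$. Thus in all cases
$$\|N\|_{L^r(I;L^a)}\le Ct^{-n/2},\qquad\|u\|_{L^{r'}(I;L^b)}\le C.\tag{5.3}$$
In the third row, the second bound is (5.2).

*The divergence.* It satisfies $\partial_td-\kappa\Delta d=-\operatorname{div}N$. If $t_*$ is the left endpoint of $I$, then
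$$d(s)=e^{\kappa(s-t_*)\Delta}d(t_*)-\operatorname{div}z(s),\qquad z(s)=\int_{t_*}^se^{\kappa(s-\tau)\Delta}N(\tau)\,d\tau.$$
Maximal regularity for the heat equation [6, Chapter 7] states that, for $1<r,a<\infty$,
$$\kappa\|\nabla^2z\|_{L^r(I;L^a)}\le C\|N\|_{L^r(I;L^a)}.$$
The constant is independent of $I$, and of $\kappa$ by rescaling time. Sobolev's inequality gives
$$\kappa\|\operatorname{div}z\|_{L^r(I;L^{b'})}\le Ct^{-n/2}.\tag{5.4}$$
By (5.3), $\kappa\int_I\!\int|u||\operatorname{div}z|\le Ct^{-n/2}$.

When $I=(0,4)$, the first term in the formula for $d$ vanishes. When $I=(t,4t)$, we use $|\hat d(\xi,t)|\le C|\xi|$. For $s\in(2t,4t)$ this gives
$$\kappa\|e^{\kappa(s-t)\Delta}d(t)\|_2\le C\kappa(\kappa t)^{-1/2-n/4}\le Ct^{-1/2-n/4},$$
because $n\ge2$. Together with (3.1), we obtain $\kappa\int_{2t}^{4t}\!\int|d||u|\le Ct^{-\sigma}$. Dyadic summation proves (5.1). ∎

Note that $|p|\le\kappa|d|$. The proof of (5.4), applied on $(0,S)$, therefore also gives
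$$\|p\|_{L^r(0,S;L^{b'})}\le C_S.\tag{5.5}$$

## 6. Localized data

In this section we assume (H). We first treat suitable solutions, which include the strong solution in (H)(ii). Leray solutions are treated at the end. From now on,
$$h(t)=\kappa^{-1}+\langle t\rangle^{-1/2}.$$

**Proposition 6.1.** Estimate (4.2), and hence (4.3), holds with this $h$. In particular,
$$\int_0^t\|u\|_2^2\,ds\le C\big(1+\kappa^{-2}\omega(t)\big).\tag{6.1}$$

*Proof.* We have $|\hat u_0(\xi)|\le C|\xi|$. By (2.4) and (5.1), the function $\beta$ in (3.4) satisfies
$$\beta(t)\le C\kappa^{-1}+C\langle t\rangle^{-1/2}\Big(1+\int_0^t\|u\|_2^2\Big).$$
If $n\ge3$, the integral is bounded by (3.1), so $\beta\le Ch$.

If $n=2$, the integral is at most $C\omega(t)$. Then (3.4) gives
$$\|u(t)\|_2^2\le C\kappa^{-2}\langle t\rangle^{-1}+C\omega(t)^2\langle t\rangle^{-2}.$$
This implies (6.1), and so again $\beta\le Ch$. In both cases (3.4) now yields (4.2). ∎

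**Proposition 6.2.** Let $Z(t)=\int|x||u|^2dx$ and $\mathcal D_1=\int|x|D\,dx$. Then
$$Z(t)+\int_t^\infty\mathcal D_1\le C\langle t\rangle^{-\sigma}.\tag{6.2}$$
Consequently,
$$\int_0^t\!\!\int|y||g|\,dy\,ds\le C\kappa^{-1/2}\omega(t).\tag{6.3}$$

*Proof.* Put $F(t)=\int(2|u||\nabla u|+|u|^3+2|p||u|)\,dx$. By (3.2) and (5.1), $\int_t^\infty F\le C\langle t\rangle^{-\sigma}$.

Test (1.3) with $\phi(s)\min(|x|,R)$, where $\phi>0$ is smooth and nondecreasing. The required cutoffs are justified by the integrability of $F$, weak continuity in time, and strong continuity at $t=0$. Letting $R\to\infty$ gives
$$\phi(t)Z(t)+2\int_0^t\phi\,\mathcal D_1\le\phi(0)Z(0)+\int_0^t(\phi'Z+\phi F).\tag{6.4}$$
With $\phi=1$ we obtain $Z\le C$.

Next put $f=|x|^{1/2}u$. Use (2.4), (2.1), (2.3) and the inequality $|x|^{1/2}\le|x-y|^{1/2}+|y|^{1/2}$ to get
$$\begin{aligned}\|f(t)\|_1\le C\langle t\rangle^{1/4}&+C\int_0^t\big((t-s)^{-1/4}\|u\|_2^2+(t-s)^{-1/2}\|u\|_2Z^{1/2}\big)ds\\&+C\int_0^t\big((\kappa t)^{1/4}\|g\|_1+\ell Z^{1/2}\|d\|_2\big)ds.\end{aligned}$$
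The first integral is bounded by (3.1). In the second, (5.1) gives $\int_0^\infty\|g\|_1\le C\kappa^{-1}$, and (3.1) gives $\int_0^t\|d\|_2\le C\kappa^{-1/2}\log(2+t)$. Hence
$$\|f(t)\|_1\le C\langle t\rangle^{1/4}.$$

The identity $\operatorname{div}(x/|x|)=(n-1)/|x|$ gives $\int|u|^2/|x|\le2\|u\|_2\|\nabla u\|_2$. Therefore
$$\|\nabla(|x|^{1/2}u)\|_2^2\le2\int|x||\nabla u|^2+\|u\|_2\|\nabla u\|_2.\tag{6.5}$$
Splitting frequencies at radius $\rho$ gives
$$Z=\|f\|_2^2\le\rho^{-2}\|\nabla f\|_2^2+C\rho^n\|f\|_1^2.$$
With $m=n+2$ and $\rho^2=2m/\langle t\rangle$, this becomes
$$\frac m{\langle t\rangle}Z\le\mathcal D_1+C\|u\|_2\|\nabla u\|_2+C\langle t\rangle^{-1-\sigma}.$$
Insert this in (6.4) with $\phi=\langle t\rangle^m$, and use (3.2). We get
$$\langle t\rangle^mZ(t)+\int_0^t\langle s\rangle^m\mathcal D_1\,ds\le C\langle t\rangle^{m-\sigma},$$
which proves (6.2).

Finally, $\int|y||g|\,dy\le C\kappa^{-1/2}Z^{1/2}\mathcal D_1^{1/2}$. The integral of this over $(t,2t)$ is at most $C\kappa^{-1/2}t^{1/2-\sigma}$ for $t\ge1$. Its integral over $(0,1)$ is at most $C\kappa^{-1/2}$. Summing gives (6.3). ∎

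**Leray solutions for $n\le4$.** For the mollified system, the nonlinearity is $\partial_j(\bar u_ju)-\frac12u\bar d$. Also, (1.3) holds with equality, with flux $|u|^2\bar u+2pu$. Mollification contracts every $L^q$ norm, and in the proof of (6.2) the weight can always be placed on the unmollified factor.

The proofs of (5.1) and (6.2) therefore apply uniformly to the mollified solutions. Estimate (6.2) passes to the limit. It also gives spatial tightness, so the convergence is strong in $L^2((0,S)\times\mathbb R^n)$, and the limit is turbulent. We use (1.3) only to prove (6.2). Hence everything in this section and below holds for Leray solutions as well.

## 7. Proof of Theorem 2

### Part (a)

By (5.1),
$$\int_t^\infty\|g\|_1\le C\kappa^{-1}\langle t\rangle^{-\sigma},\qquad\int_0^ts\|g\|_1\,ds\le C\kappa^{-1}\sqrt t.$$
Together with (2.7) and (6.3), this gives, for $t\ge1$,
$$\|\Phi g(t)-M(t)\lambda_\varepsilon\|_q\le C\kappa^{-1/2}\omega(t)\,t^{-\gamma_q-1/2}.\tag{7.1}$$
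We estimate the other terms of (2.5) as follows. Since $\int u_0=0$, we have $\|e^{t\Delta}u_0\|_q\le Ct^{-\gamma_q-1/2}$. The term $\partial_j\Phi(u_ju)$ is controlled by (2.6) and (6.1). The term $J$ is controlled by (4.3), because $\sigma\ge\frac12$. This proves (a).

### Part (b)

Now $\sigma\ge1$, so $\|J\|_q=O(t^{-\gamma_q-1})$. Both $u_ju$ and $|y|g$ are integrable in space-time. The expansion follows from Lemma 2.1(a) applied to $u_ju$, and from Lemma 2.1(b) applied to $g$ and $u_0$.

The matrix $\widehat M$ is invertible at every frequency. So $\partial_jM A_j$ vanishes only if every $A_j$ does. It therefore suffices to show that the trace $(A_j)_j$ is positive.

Since $\xi\cdot\hat u_0=0$, the matrix $\int y_ju_{0,k}$ is antisymmetric. By (6.3),
$$(A_j)_j=\iint\big(|u|^2+y\cdot g\big)\ge\int_0^\infty\|u\|_2^2-C\kappa^{-1/2}.$$
Duhamel's formula gives $\|\hat u(t)-e^{-t|\xi|^2}\hat u_0\|_\infty\le C\sqrt t$. If $u_0\ne0$, it follows that $\int_0^\infty\|u\|_2^2\ge c(u_0)>0$, uniformly in $\varepsilon$. So the trace is positive for small $\varepsilon$.

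### Part (c)

Here $n=2$, and constants may depend on $\varepsilon$. Put $\lambda=\lambda_\varepsilon$, $U(t)=M(t)\lambda$ and $w=u-U$.

*Step 1: a weighted bound for $w$.* For $0\le s<t$,
$$\big\||x|^{1/2}\big(M(\cdot-y,t-s)-M(\cdot,t)\big)\big\|_1\le C\big(|y|^{1/2}+s^{1/4}\big).$$
For the translation, use the mean value theorem if $|y|^2\le t-s$, and the triangle inequality otherwise. For the time shift, use $\||x|^{1/2}\partial_tM(t)\|_1\le Ct^{-3/4}$.

By (3.1), (3.2) and (6.2), $\iint(|y|^{1/2}+s^{1/4})|N|<\infty$. Subtracting $M(t)\lambda=M(t)(\int u_0-\iint N)$ from Duhamel's formula therefore gives $\||x|^{1/2}w(t)\|_1\le C$.

Apply (6.5) to $w$, and use (3.1), (6.2) and the scaling of $U$. For $t\ge1$ this gives
$$\int_t^{2t}\|\nabla(|x|^{1/2}w)\|_2^2\,ds\le Ct^{-1/2}.$$
Nash's inequality $\|f\|_2^2\le C\|f\|_1\|\nabla f\|_2$ now yields
$$\int_t^{2t}\||x|^{1/2}w\|_2^2\,ds\le Ct^{1/4}.\tag{7.2}$$

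*Step 2: removing the self-interaction of the profile.* Write
$$N(u)=\mathbf 1_{s>1}N(U)+\partial_jH_j-G.$$
For $s\le1$, take $H_j=u_ju$ and $G=g$. For $s>1$, take
$$H_j=u_ju-U_jU-\tfrac12w_jU,\qquad G=\tfrac12(wd-w\cdot\nabla U).$$
Part (a) gives $\|w(t)\|_2\le Ct^{-1}\log t$ for large $t$. With (3.1), (6.2) and (7.2), we get
$$\int_t^{2t}\!\!\int\big(|H|+\sqrt s\,|G|\big)\le Ct^{-1/2}\log t,\qquad\int_t^{2t}\!\!\int|y||G|\le Ct^{1/8}t^{-1/4}.$$
Thus $H$ and $(1+|y|+\sqrt s)G$ are integrable in space-time.

The field $N(U)$ is odd in $y$, so $\iint G=\lambda$. By (2.5), (2.6), (2.7) and (4.3),
$$u(t)=M(t)\lambda-\int_1^{t/2}M(t-s)*N(U(s))\,ds+O(t^{-\gamma_q-1/2}).$$

*Step 3: the logarithm.* By scaling,
$$\int N(U(s))=0,\qquad\int y_jN(U(s))=-\frac{B_j}s,\qquad\int|y|^2|N(U(s))|\le Cs^{-1/2}.$$
For $1\le s\le t/2$, Taylor's formula therefore gives, in $L^q$,
$$M(t-s)*N(U(s))=s^{-1}\partial_jM(t)B_j+O(s^{-1/2}t^{-\gamma_q-1}).$$
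Integrating in $s$ proves the expansion.

*Step 4: non-vanishing.* With the convention $\hat f(\xi)=\int e^{-iy\cdot\xi}f\,dy$,
$$\widehat W=e^{-|\xi|^2}\mathbb P(\xi)\lambda+e^{-\kappa|\xi|^2}\mathbb Q(\xi)\lambda,\qquad\widehat{y\operatorname{div}W}=\big(2\kappa(\xi\cdot\lambda)\xi-\lambda\big)e^{-\kappa|\xi|^2}.$$
Both $|\mathbb P(\xi)\lambda|^2$ and $|\mathbb Q(\xi)\lambda|^2$ have angular mean $|\lambda|^2/2$. Plancherel's formula gives
$$\int|W|^2=\frac{|\lambda|^2}{16\pi}\Big(1+\frac1\kappa\Big),\qquad\int(y\cdot W)\operatorname{div}W=-\frac{|\lambda|^2}{8\pi(1+\kappa)}.$$
Hence the trace of $B$ is
$$(B_j)_j=\frac{|\lambda|^2}{16\pi}\Big(1+\frac1{\kappa(\kappa+1)}\Big),$$
which is positive when $\lambda\neq0$. ∎

## 8. Proof of Theorem 3

### Compactness

Fix $S<\infty$. The fields $\mathbb Pu^\varepsilon$ are bounded in $L^2(0,S;H^1)$. Their time derivatives $\Delta\mathbb Pu^\varepsilon-\mathbb PN(u^\varepsilon)$ are bounded in $L^2(0,S;H^{-n})$. For every $\rho>0$,
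$$\|\mathbb Qu^\varepsilon\|_2^2\le C\rho^n+\rho^{-2}\|d^\varepsilon\|_2^2,$$
so $\mathbb Qu^\varepsilon\to0$ in $L^2(0,S;L^2)$. The Aubin–Lions lemma and the tightness given by (6.2) yield a subsequence converging in $L^2(0,S;L^2)$ for every $S$.

The limit $v$ is divergence-free, and $g^\varepsilon\to0$ in $L^1_{t,x}$. So $v$ solves the Navier–Stokes equations, and it inherits the energy inequality.

By interpolation, $u^\varepsilon\to v$ in $L^k(0,S;L^2)$ for every finite $k$. Hence $u^\varepsilon\otimes u^\varepsilon\to v\otimes v$ in $L^3(0,S;L^1)$. Using (2.2) and $\ell\iint|g^\varepsilon|\to0$, we can pass to the limit in (2.4) and (2.5) in $L^1$, uniformly on $[0,S]$. We obtain
$$v(t)=e^{t\Delta}u_0-\partial_j\Phi_0(v_jv)(t)-J^0(t),\qquad J^0(t)=\int_{t/2}^t\partial_jK(t-s)*(v_jv)\,ds,\tag{8.1}$$
where $\Phi_0$ is $\Phi$ with $K$ in place of $M$. Moreover,
$$\sup_{t\le S}\big(\|u^\varepsilon(t)-v(t)\|_1+\|J^\varepsilon(t)-J^0(t)\|_1\big)\to0.\tag{8.2}$$
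The bounds on $\|u^\varepsilon\|_2$ and $J^\varepsilon$ in (4.2) and (4.3) pass to $v$ and $J^0$, with $h=\langle t\rangle^{-1/2}$.

### Part (a)

Subtract (8.1) from (2.5):
$$u^\varepsilon-v-M\lambda_\varepsilon=(\Phi g^\varepsilon-M\lambda_\varepsilon)-\partial_j\big[\Phi(u_j^\varepsilon u^\varepsilon)-\Phi_0(v_jv)\big]-(J^\varepsilon-J^0).$$
Fix $S\ge T$. We bound the $L^q$ norm of each term, multiplied by $t^{\gamma_q+1/2}$.

By (7.1), the first term contributes at most $C\sqrt\varepsilon\,\omega(t)$.

By (2.2), (2.6) and Proposition 6.1, the second contributes at most
$$C\sqrt\varepsilon\int_0^\infty\|v\|_2^2+C\int_0^S\|u^\varepsilon\otimes u^\varepsilon-v\otimes v\|_1+\frac CS+C\varepsilon^2\omega(t).$$

For $t\ge S$, the third contributes at most $C(\varepsilon^2+S^{-1})$, by (4.3). On $[T,S]$, the difference $J^\varepsilon-J^0$ tends to zero in $L^1$, and its gradient is bounded in $L^{2n}$. By the Gagliardo–Nirenberg inequality it tends to zero in $L^\infty$, hence in every $L^q$, uniformly on $[T,S]$.

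Letting $\varepsilon\to0$ and then $S\to\infty$ proves (a).

### Part (b)

We have $\lambda_\varepsilon/\varepsilon=-\frac12\iint p^\varepsilon u^\varepsilon$. By (5.1), the times $t>S$ contribute $O(S^{-\sigma})$, uniformly in $\varepsilon$. The same holds for $\iint Pv$, by Fatou's lemma and the bound $\|Pv\|_1\le C\|v\|_3^3$.

By (5.5), $p^\varepsilon$ is bounded in $L^r(0,S;L^{b'})$. Passing to the limit in (1.1) shows that every weak limit $\tilde P$ satisfies $-\Delta\tilde P=\partial_i\partial_j(v_iv_j)$. For almost every time, $\tilde P-P$ is harmonic and lies in $L^{b'}+L^{3/2}$, so it vanishes. Thus $p^\varepsilon\rightharpoonup P$.

In the cases under consideration, the table in Section 5 allows $b\le2$. By (8.2) and interpolation, $u^\varepsilon\to v$ strongly in $L^{r'}(0,S;L^b)$. This proves (1.5).

By (1.5) and (2.2), for $q>1$,
$$\|M(t)\lambda_\varepsilon-\varepsilon K(t)\Lambda\|_q=o(\varepsilon)\,t^{-\gamma_q},$$
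uniformly in $t$. Also,
$$\sup_{t\ge1}\frac{\sqrt\varepsilon\,\omega(t)}{1+\varepsilon\sqrt t}\le C\sqrt\varepsilon\,(1+|\log\varepsilon|)\to0.$$
So (1.6) follows from part (a).

### Part (c)

By (1.6) and scaling, uniformly for $t\ge T$,
$$t^{\gamma_q+1/2}\|u^\varepsilon(t)-v(t)\|_q=\varepsilon\sqrt t\,\|K(1)\Lambda\|_q+o(1)\,(1+\varepsilon\sqrt t).$$
Since $K(1)\Lambda\ne0$, this gives (1.7).

By (8.1) and Lemma 2.1, $v(t)=V(t)+o(t^{-\gamma_q-1/2})$ in $L^q$, where
$$V(t)=-\partial_jE(t)\int y_ju_0-\partial_jK(t)\iint v_jv$$
is the profile of [4]. The assumed lower bound on $v$ says that $V\ne0$. Now $V$ is odd in $x$ and $K\Lambda$ is even. Hence
$$\|V+\varepsilon K\Lambda\|_q\ge\max\big(\|V\|_q,\ \varepsilon\|K\Lambda\|_q\big).$$
Together with (1.6), this proves (1.8). ∎

## 9. Proof of Theorem 4

Define the vector-valued cubic form
$$\Gamma(f)=\int f\,\mathcal R_i\mathcal R_j(f_if_j)\,dx=\int f_if_j\,\mathcal R_i\mathcal R_jf\,dx.$$
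It is continuous on $L^3$, hence on $X$. For $u_0\in\mathcal G$ with Navier–Stokes solution $v$,
$$\Lambda(u_0)=-\frac12\int_0^\infty\Gamma(v(t))\,dt.$$

*Openness.* The proofs of (3.1) and (5.2) apply unchanged to $v$. So the tail of this integral is small uniformly on bounded subsets of $\mathcal G$. Strong solutions depend continuously on their data in $C([0,S];H^1)$. Therefore $\Lambda$ is continuous on $\mathcal G$.

*The form $\Gamma$ does not vanish identically on $X$.* Let $k_1=e_1$, $k_2=e_2$ and $k_3=-e_1-e_2$. Let $\perp$ denote rotation by $\pi/2$ in the $(e_1,e_2)$ plane, and put $\nabla^\perp=e_2\partial_1-e_1\partial_2$. Set
$$\psi=\sum_{l=1}^3\sin(k_l\cdot x),\qquad f=\nabla^\perp\psi=\sum_{l=1}^3k_l^\perp\cos(k_l\cdot x).$$
The product of the three cosines has mean $1/4$. All other cubic products of these cosines have mean zero. For distinct $l,l',l''$, we have $(k_l\cdot k_{l'}^\perp)(k_l\cdot k_{l''}^\perp)=-1$. Thus
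$$\begin{aligned}\operatorname{mean}\big(f_if_j\mathcal R_i\mathcal R_jf\big)&=-\sum_l\frac{k_l^\perp}{|k_l|^2}\operatorname{mean}\big((k_l\cdot f)^2\cos(k_l\cdot x)\big)\\&=\frac12\sum_l\frac{k_l^\perp}{|k_l|^2}=\frac{e_2-e_1}4.\end{aligned}$$

Choose a real function $\chi$ with $\hat\chi\in C_c^\infty$ and $\int\chi^3\ne0$. Put $\chi_\rho=\chi(\cdot/\rho)$ and $f^\rho=\nabla^\perp(\chi_\rho\psi)\in X$. The Riesz symbols are smooth near $\pm k_l$. Hence, as $\rho\to\infty$,
$$\|f^\rho-\chi_\rho f\|_2=O(\rho^{n/2-1}),\qquad\|\mathcal R_i\mathcal R_jf^\rho-\chi_\rho\mathcal R_i\mathcal R_jf\|_\infty=O(\rho^{-1}).$$
It follows that
$$\rho^{-n}\Gamma(f^\rho)\to\tfrac14(e_2-e_1)\int\chi^3\ne0.$$
Fix $f^*=f^\rho$ with $\Gamma(f^*)\ne0$.

*Density.* For $u_0\in\mathcal G$, the polynomial $\theta\mapsto\Gamma(u_0+\theta f^*)$ has nonzero leading coefficient. Since $\mathcal G$ is open, an arbitrarily small perturbation lets us assume $\Gamma(u_0)\ne0$.

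The fields $v(s)$ belong to $\mathcal G$ and tend to $u_0$ in $X$ as $s\to0$. For the $L^1$ norm, this follows from $\|v(s)-e^{s\Delta}u_0\|_1\le C\sqrt s$. By time translation,
$$\Lambda(v(s))=\Lambda(u_0)+\frac12\int_0^s\Gamma(v(t))\,dt=\Lambda(u_0)+\frac s2\,\Gamma(u_0)+o(s).$$
This is nonzero for all small $s>0$, which proves density.

*Compactly supported data.* It remains to show that smooth compactly supported fields are dense in $X$. For $u_0\in X$, put $z=\int_\delta^{1/\delta}e^{s\Delta}u_0\,ds$. Since $\int u_0=0$,
$$-\Delta z=e^{\delta\Delta}u_0-e^{\Delta/\delta}u_0\to u_0\quad\text{in }X\text{ as }\delta\to0.$$
Moreover $-\Delta z_i=\partial_j(\partial_iz_j-\partial_jz_i)$. The antisymmetric potential $\partial_iz_j-\partial_jz_i$ is smooth and lies in $W^{1,1}\cap H^2$. Cutting it off gives the required divergence-free approximations. ∎
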